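\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\begin{document}

\title[Sums of Toeplitz products in every dimension]{Vanishing and compactness of finite sums of Toeplitz products on harmonic Bergman spaces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a finite sum of products of two Toeplitz operators with bounded harmonic symbols is zero, and when it is compact, on harmonic Bergman spaces in every dimension $n\ge2$. On the unit ball and on the half-space, the sum vanishes exactly when its symbol tensor has the form $\phi(x)-\phi(y)$. This solves the commuting problem, the two-factor zero-product problem and the Brown--Halmos problem for these symbols, with no boundary regularity assumed. On every smoothly bounded domain, the sum is compact exactly when the tensor has this form asymptotically at the boundary. For $N$ products, this can be checked with derivatives of order at most $N$.

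The known planar results depend on splitting harmonic functions into analytic and coanalytic parts. We instead test the operator on its own symbols and obtain a sign from the positivity of a biharmonic Poisson kernel.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns sums of products of two Toeplitz operators on harmonic Bergman spaces of domains in $\R^n$. Such sums include commutators and the differences $T_uT_v-T_w$. A single criterion for their vanishing therefore decides when two Toeplitz operators commute, when their product is zero, and when their product is a third operator of the same kind.

Brown and Halmos \cite{BH} answered these three questions on the Hardy space. For bounded harmonic symbols on the analytic Bergman space of the disk, the answers are due to Axler and \v{C}u\v{c}kovi\'c \cite{AxC} and to Ahern and \v{C}u\v{c}kovi\'c \cite{AhC}. Choe, Koo, and Lee \cite{CKL} unified and extended them by treating arbitrary finite sums.

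On the harmonic Bergman space of the disk, the commuting problem was raised by Choe and Lee \cite{CL} in 1999 and settled in 2026 by Tian, Wang, and Zhao \cite{TWZ}. Cui, Huang, Lu, and Zu \cite{CHLZ} then classified the finite-rank and the compact commutators, and Cui and Huang \cite{CH} did the same for finite sums of products. All of these works use the decomposition of a planar harmonic function into analytic and coanalytic parts. The last two also use Luecking's finite-rank theorem.

For $n\ge3$ there is no such decomposition, and the available theorems assume boundary regularity. Choe, Koo, and Na \cite{CKNa} on the ball, and Choe, Koo, and Nam \cite{CKNam} on the half-space, showed that a Toeplitz product of finite rank has a zero factor when the harmonic symbols are sufficiently regular at the boundary. Choe, Lee, and Na \cite{CLN} described essential spectra for uniformly continuous symbols on smooth domains. Choe and Nam \cite{CN} observed that the Berezin transform annihilates all Toeplitz commutators, so it cannot detect commutativity. We know of no earlier solution of the commuting problem in any dimension $n\ge3$.

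Here we characterize zero sums and compact sums in all dimensions, for arbitrary bounded harmonic symbols. The main new ingredient is the identity of Proposition~\ref{prop:energy}, which evaluates a Toeplitz product sum on its own symbols. The second is a Liouville theorem on the half-space, where bounded symbols need not have finite energy.

Several ideas have precedents. The closest is \cite{TWZ}, where a system of equations for Taylor coefficients on the disk is paired with its own solution to produce a positive quadratic form. Lemma~\ref{lem:hadamard} is a form of Hadamard's variational formula for the clamped plate, whose Green function on the ball is positive by Boggio's theorem (see \cite{GGS}). This positivity was used in Bergman space theory by Duren, Khavinson, Shapiro, and Sundberg \cite{DKSS}. The way in which a positive Green function gives a sign for commutators parallels Wolpert's proof that Weil--Petersson curvature is negative \cite{Wolpert}. The form of our criteria, the affine rescaling at the boundary, and the Wronskian bound on the number of derivatives come from \cite{CHLZ,CH}.

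Let $n\ge2$, and let $\Omega\subset\R^n$ be a domain with Lebesgue measure. Denote by $Q$ the orthogonal projection of $L^2(\Omega)$ onto the space $b^2(\Omega)$ of complex-valued square-integrable harmonic functions. Its kernel $R(x,y)$ is real and symmetric. For $u\in L^\infty(\Omega)$, put $T_uh=Q(uh)$, $h\in b^2(\Omega)$. We write $h^\infty(\Omega)$ for the bounded harmonic functions, $\B$ for the unit ball, and $\HH$ for the upper half-space. The operators to be studied are
\begin{equation}\label{eq:D}
 D=\sum_{j=1}^NT_{\varphi_j}T_{\psi_j},\qquad \varphi_j,\psi_j\in h^\infty(\Omega).
\end{equation}
A \emph{tensor} is an element of the algebraic tensor product $h^\infty(\Omega)\otimes h^\infty(\Omega)$, viewed as a function on $\Omega\times\Omega$. The symbol tensor of $D$ is
\begin{equation}\label{eq:Phi}
 \Phi(x,y)=\sum_{j=1}^N\varphi_j(x)\psi_j(y).
\end{equation}
By bilinearity, $D=D_\Phi$ depends only on $\Phi$.

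\subsection{Characterization of zero sums}

Call a tensor \emph{trivial} if it equals $\phi(x)-\phi(y)$ for some $\phi\in h^\infty(\Omega)$. The corresponding operator is $T_\phi T_1-T_1T_\phi=0$. There are no other relations.

\begin{theorem}\label{thm:zero}
Let $\Omega$ be the unit ball or the half-space in $\R^n$, $n\ge2$. The operator $D$ in \eqref{eq:D} is zero if and only if $\Phi$ is trivial.
\end{theorem}

In particular, $T_u$ and $T_v$ commute only when $1,u,v$ are linearly dependent, and $T_uT_v=0$ only when $u=0$ or $v=0$; see Corollary~\ref{cor:BH}. For $n=2$, Theorem~\ref{thm:zero} gives new proofs of \cite[Corollary~4.1(ii) and Proposition~3.1]{CH}.

\subsection{Compactness characterizations}

For $a\in\Omega$, let $\delta(a)=\dist(a,\partial\Omega)$ and
\[
 \omega(a)=\sup_{x,y\in B(a,\delta(a)/2)}\bigl|\Phi(x,y)-\Phi(x,a)-\Phi(a,y)+\Phi(a,a)\bigr|.
\]
We write $\nabla^iu$ for the array of partial derivatives of order $i$, with its Euclidean norm.

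\begin{theorem}\label{thm:compact}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary. For $D$ in \eqref{eq:D}, the following are equivalent, all limits being taken as $\delta(a)\to0$:
\begin{enumerate}
\item[(i)] $D$ is compact;
\item[(ii)] $\Phi(a,a)\to0$ and $\omega(a)\to0$;
\item[(iii)] $\Phi(a,a)\to0$ and
\[
 \delta(a)^{i+1}\sum_{j=1}^N\nabla^i\varphi_j(a)\otimes\nabla\psi_j(a)\longrightarrow0,\qquad i=1,\dots,N.
\]
\end{enumerate}
\end{theorem}

The case of the disk is \cite[Theorem~1.2]{CH}. For even $N$, the order $N$ in (iii) is needed in every dimension (Remark~\ref{rem:sharp}).

We do not classify the sums of nonzero finite rank when $n\ge3$. Theorem~\ref{thm:zero} for other domains, and products of three or more factors, are also left open.

\section{Zero sums on the ball}\label{sec:ball}

This section proves Theorem~\ref{thm:zero} for $\Omega=\B$. We write $u^*$ for the nontangential boundary function of a bounded harmonic function $u$. The first lemma will also be used on the half-space.

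\begin{lemma}\label{lem:boundary}
Let $\Omega=\B$ or $\HH$. If $D=0$, then $\sum_j\varphi_j^*\psi_j^*=0$ almost everywhere on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\zeta\in\partial\Omega$ be a point where all the symbols have nontangential limits, and let $\nu$ be the outer unit normal there. The function $q(z)=z_1z_2|z|^{-n-2}$ is harmonic off the origin. Put
\[
 h_\varepsilon(x)=\varepsilon^{-n/2}q\Bigl(\frac{x-\zeta}{\varepsilon}-\nu\Bigr).
\]
The substitution $x=\zeta+\varepsilon z$ transforms $\Omega$ into subsets of $\{z\cdot\nu<0\}$ that exhaust this half-space as $\varepsilon\to0$, and $q(\cdot-\nu)$ is square integrable there. By dominated convergence, $\|h_\varepsilon\|_2$ has a positive limit and $\|(u-u^*(\zeta))h_\varepsilon\|_2\to0$ for each symbol $u$. Hence
$\|Dh_\varepsilon-\sum_j\varphi_j^*(\zeta)\psi_j^*(\zeta)h_\varepsilon\|_2\to0$.
\end{proof}

For the rest of the section, $\Omega=\B$, and $dS$ is surface measure on $\Sp=\partial\B$. Put $Hf=f-Qf$, $f_t(x)=f(tx)$, and
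\[
 W(x,\zeta)=\frac{(1-|x|^2)^2}{|\Sp|\,|x-\zeta|^n},\qquad x\in\B,\ \zeta\in\Sp.
\]
Thus $W$ is $1-|x|^2$ times the Poisson kernel, and $W>0$.

\begin{lemma}\label{lem:hadamard}
For polynomials $f,g$ on $\R^n$ and $\zeta\in\Sp$,
\begin{align}
 Hf(\zeta)&=\frac12\int_\B W(x,\zeta)\Delta f(x)\,dx,\label{eq:trace}\\
 \int_\B Hf\,Hg\,dx&=\int_0^1t^{n-1}\int_\Sp H(f_t)\,H(g_t)\,dS\,dt.\label{eq:hadamard}
\end{align}
\end{lemma}

\begin{proof}
By linearity we may take $f=|x|^{2s}Y$ and $g=|x|^{2s'}Y'$, where $Y,Y'$ are homogeneous harmonic polynomials. Both identities are obvious for $s=0$, so let $s\ge1$. Put $\mu=2\deg Y+n$. Polar coordinates give
\[
 Qf=\frac{\mu}{\mu+2s}Y,\qquad Hf|_\Sp=\frac{2s}{\mu+2s}Y,\qquad
 \Delta f=2s(\mu+2s-2)|x|^{2s-2}Y.
\]
By the Poisson formula, the right side of \eqref{eq:trace} equals
\[
 s(\mu+2s-2)\,Y(\zeta)\int_0^1(1-r^2)r^{\mu+2s-3}\,dr=\frac{2s}{\mu+2s}Y(\zeta).
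\]
Both sides of \eqref{eq:hadamard} vanish unless $\deg Y=\deg Y'$. In that case they equal $\int_\Sp YY'\,dS$ multiplied, respectively, by
\[
 \frac1{\mu+2s+2s'}-\frac{\mu}{(\mu+2s)(\mu+2s')}
 \quad\text{and}\quad
 \frac{4ss'}{(\mu+2s)(\mu+2s')(\mu+2s+2s')}.
\]
These two numbers coincide.
\end{proof}

For tensors $\Phi=\sum_j\varphi_j\otimes\psi_j$ and $\Psi=\sum_iu_i\otimes v_i$, define
\begin{equation}\label{eq:B}
 \mathcal B(\Phi,\Psi)=\sum_i\langle D_\Phi\overline{v_i},u_i\rangle
 =\sum_{i,j}\int_\B Q(\psi_j\overline{v_i})\,\varphi_j\overline{u_i}\,dx.
\end{equation}
This sesquilinear form is Hermitian, because $Q$ commutes with complex conjugation. Put $\Psi_t(x,y)=\Psi(tx,ty)$ and
\[
 \mathcal E(\Psi)=\int_\Sp\int_\B\int_\B W(x,\zeta)W(y,\zeta)\,
 |\nabla_x\nabla_y\Psi(x,y)|^2\,dx\,dy\,dS(\zeta)\in[0,\infty].
\]

\begin{proposition}\label{prop:energy}
For every tensor $\Psi$ and $0<r\le1$,
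\begin{equation}\label{eq:energy}
 r^n\mathcal B(\Psi_r,\Psi_r)=\int_{|x|<r}|\Psi(x,x)|^2\,dx-\int_0^rt^{n-1}\mathcal E(\Psi_t)\,dt.
\end{equation}
In particular,
\begin{equation}\label{eq:upper}
 \mathcal B(\Psi,\Psi)\le\int_\B|\Psi(x,x)|^2\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $r=1$ and that $u_i,v_i$ are harmonic polynomials. Put $f_{ij}=v_j\overline{v_i}$ and $g_{ij}=u_j\overline{u_i}$. Then $\sum_{i,j}f_{ij}g_{ij}=|\Psi(x,x)|^2$, so
\[
 \mathcal B(\Psi,\Psi)=\int_\B|\Psi(x,x)|^2\,dx-\sum_{i,j}\int_\B Hf_{ij}\,Hg_{ij}\,dx.
\]
Harmonicity gives $\Delta f_{ij}=2\nabla v_j\cdot\nabla\overline{v_i}$ and $\Delta g_{ij}=2\nabla u_j\cdot\nabla\overline{u_i}$. Moreover,
\[
 \sum_{i,j}(\nabla u_j\cdot\nabla\overline{u_i})(x)\,(\nabla v_j\cdot\nabla\overline{v_i})(y)
 =\sum_{\alpha,\beta=1}^n\Bigl|\sum_j\partial_\alpha u_j(x)\,\partial_\beta v_j(y)\Bigr|^2.
\]
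Hence \eqref{eq:trace} yields $\sum_{i,j}\int_\Sp Hf_{ij}Hg_{ij}\,dS=\mathcal E(\Psi)$. Applying this to each $\Psi_t$ and using \eqref{eq:hadamard}, we obtain \eqref{eq:energy}.

By approximation in $C^1(\overline\B)$, the identity with $r=1$ extends to factors that are harmonic near $\overline\B$. For a general tensor and $r<1$, apply it to $\Psi_r$ and change variables. Finally let $r\to1$. The dilated factors converge in $L^4(\B)$, so the left side converges, and both integrals on the right converge monotonically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero} for the ball]
Suppose that $D=0$, and put $F(x)=\Phi(x,x)$. By \eqref{eq:B} and Hermitian symmetry, $\mathcal B(\Phi,\Psi)=\mathcal B(\Psi,\Phi)=0$ for every tensor $\Psi$. Thus \eqref{eq:upper} gives
\[
 \mathcal B(\Phi_r,\Phi_r)=\mathcal B(\Phi_r-\Phi,\Phi_r-\Phi)\le\int_\B|F_r-F|^2\,dx.
\]
Subtract \eqref{eq:energy} at radius $1$ from \eqref{eq:energy} at radius $r$. Since $\mathcal B(\Phi,\Phi)=0$, we get
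\begin{equation}\label{eq:key}
 \int_r^1t^{n-1}\mathcal E(\Phi_t)\,dt\le\int_{r<|x|<1}|F|^2\,dx+\int_\B|F_r-F|^2\,dx.
\end{equation}

The first term on the right is $o(1-r)$, since $F$ is bounded and has radial limit zero almost everywhere by Lemma~\ref{lem:boundary}. For the second term, expand a symbol in homogeneous harmonics, $u=\sum_lY_l$. Then $\sum_l\|Y_l\|_{L^2(\Sp)}^2<\infty$ and
\[
 \frac{\|u_r-u\|_{L^2(\B)}^2}{1-r}
 =\sum_{l\ge1}\frac{(1-r^l)^2\|Y_l\|_{L^2(\Sp)}^2}{(1-r)(2l+n)}
 \le\sum_{l\ge1}(1-r^l)\|Y_l\|_{L^2(\Sp)}^2\longrightarrow0.
\]
Because the symbols are bounded, the second term in \eqref{eq:key} is also $o(1-r)$.

It follows that $\liminf_{t\to1}\mathcal E(\Phi_t)=0$, and Fatou's lemma gives $\mathcal E(\Phi)=0$. As $W>0$, we conclude that $\nabla_x\nabla_y\Phi=0$. Therefore $\Phi(x,y)=\phi(x)+\phi_1(y)$ with $\phi,\phi_1\in h^\infty(\B)$. The function $\phi+\phi_1=F$ has boundary values zero, so $\phi_1=-\phi$.
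\end{proof}

\section{Compactness}\label{sec:compact}

We first prove Theorem~\ref{thm:zero} on the half-space. Theorem~\ref{thm:compact} will then follow by rescaling at the boundary.

\subsection{Toeplitz products on the half-space}

Bounded symbols are not admissible test functions on $\HH$, so the preceding argument does not apply directly. We show that the equation $D=0$ forces the symbols to be regular at infinity. We can then take Fourier transforms and use positivity at one total frequency at a time.

Put $m=n-1$. Write $z=(x,t)\in\R^m\times(0,\infty)$, $\bar z=(x,-t)$ and $o=(0,1)$, and let $P_t$ be the Poisson kernel. By \cite[Chapter~8]{ABR},
\begin{equation}\label{eq:RH}
 R(z,z')=c_n\,\frac{n(t+t')^2-|z-\overline{z'}|^2}{|z-\overline{z'}|^{n+2}},\qquad c_n>0.
\end{equation}
In particular, $R(z,0)\ne0$ when $z=o$ and when $z=(x,0)\ne0$.

Fix $p>n$. For a unit vector $e\in\R^m$ and $0<\varepsilon\le1/4$, put $U_\varepsilon=\HH\cap B((e,0),\varepsilon)$. We need two standard local regularity results for the Dirichlet problem; see \cite[Section~15]{ADN} and \cite[Chapter~2]{GGS}. Let $s\ge0$ be an integer, let $\varepsilon'<\varepsilon$, and let $V\in W^{s,p}(U_\varepsilon)$ be a vector field.
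\begin{enumerate}
\item[(E1)] If $v\in W^{1,2}(U_\varepsilon)$, $v=0$ on $\{t=0\}$ and $\Delta v=\dv V$, then
\[
 \|v\|_{W^{s+1,p}(U_{\varepsilon'})}\le C\bigl(\|V\|_{W^{s,p}(U_\varepsilon)}+\|v\|_{L^2(U_\varepsilon)}\bigr).
\]
\item[(E2)] If $w\in W^{2,2}(U_\varepsilon)$, $w=\partial_tw=0$ on $\{t=0\}$ and $\Delta^2w=\dv V$, then
\[
 \|w\|_{W^{s+3,p}(U_{\varepsilon'})}\le C\bigl(\|V\|_{W^{s,p}(U_\varepsilon)}+\|w\|_{L^2(U_\varepsilon)}\bigr).
\]
\end{enumerate}
We also use the norm
\[
 \|f\|_*=\sup_{\lambda>0}\lambda^{n/2}\|f\|_{L^2(\HH\cap\{|z|>\lambda\})},
\]
which is invariant under $f\mapsto\rho^nf(\rho\,\cdot)$.

\begin{lemma}\label{lem:local}
If $f\in L^2(\HH)$, $Qf=0$, and $\Delta f=\dv V$ in $U_\varepsilon$, then
\[
 \|f\|_{W^{s+1,p}(U_{\varepsilon'})}\le C\bigl(\|V\|_{W^{s,p}(U_\varepsilon)}+\|f\|_*\bigr).
\]
\end{lemma}

\begin{proof}
Put $f_0=\mathbf 1_{U_\varepsilon}f$. By Weyl's lemma, $f_0-Qf_0$ is an $L^2$ limit of functions $\Delta w_i$ with $w_i\in C_c^\infty(\HH)$. The identity $\|\nabla^2w\|_2=\|\Delta w\|_2$ for test functions and the Poincar\'e inequality in $t$ show that $w_i$ converges in $W^{2,2}(U_\varepsilon)$. The limit $w$ has zero Cauchy data on $\{t=0\}$ and norm at most $C\|f\|_*$. Since $Qf=0$, on $U_\varepsilon$ we have
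\[
 f=\Delta w-Q(f-f_0),\qquad \Delta^2w=\dv V.
\]
The term $\Delta w$ is controlled by (E2).

By the Cauchy--Schwarz inequality, $\int_{\lambda<|z'|<2\lambda}|f|\le C\|f\|_*$ for all $\lambda>0$. Put $\mu=\int_{|z'|<1/4}f$. Let $z\in U_{\varepsilon'}$ or $z=o$. Then $R(z,z')=R(z,0)+O(|z'|)$ for $|z'|<1/4$, and $R(z,z')=O((1+|z'|)^{-n})$ for all $z'\notin U_\varepsilon$. Hence
\[
 Q(f-f_0)(z)=\mu R(z,0)+O(\|f\|_*),
\]
and the same holds for all derivatives in $z$. At $z=o$ the left side is $-Qf_0(o)=O(\|f\|_*)$. Since $R(o,0)\neq0$, we get $\mu=O(\|f\|_*)$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:infinity}
Let $r\ge1$ and $\varphi_j,\psi_j,g\in h^\infty(\HH)$. Suppose that each of the families $1,\varphi_1,\dots,\varphi_r$ and $1,\psi_1,\dots,\psi_r$ is linearly independent, and that
\begin{equation}\label{eq:reduced}
 \sum_{j=1}^rT_{\varphi_j}T_{\psi_j}+T_g=0.
\end{equation}
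Then, outside a compact subset of $\R^m$, each function $u$ among $\varphi_j^*,\psi_j^*,g^*$ is of class $C^{m+2}$ and satisfies
\begin{equation}\label{eq:symbol}
 |\partial^\alpha u(x)|\le C|x|^{-|\alpha|},\qquad|\alpha|\le m+2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the space of Poisson integrals of the functions $\Delta_x^n\chi$, where $\chi\in C_c^\infty(\R^m)$. Each $k\in\mathcal T$ is bounded. For large $|z|$ it is smooth up to the boundary, vanishes on $\{t=0\}$, and satisfies $|\partial^\alpha k(z)|\le C_\alpha|z|^{-n-1-|\alpha|}$.

We claim that only constants $u\in h^\infty(\HH)$ satisfy $\int_\HH uk=0$ for all $k\in\mathcal T$. Indeed, $\int_\HH uk=\int u^*\kappa$, where $\kappa=\int_0^\infty k(\cdot,2t)\,dt\in L^1(\R^m)$ has Fourier transform $\pm\frac12|\theta|^{2n-1}\hat\chi(\theta)$. The space $\mathcal T$ is invariant under translations in $x$. Every function whose Fourier transform is in $C_c^\infty(\R^m\setminus\{0\})$ is the convolution of a suitable $\kappa$ with a Schwartz function. So the Fourier transform of $u^*$ is supported at the origin, and the claim follows.

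We may therefore choose $k_1,\dots,k_r\in\mathcal T$ with $\int_\HH\varphi_jk_l=\delta_{lj}$. Put
\[
 a_{lj}=Q(\varphi_jk_l),\qquad f_l=\sum_{j=1}^ra_{lj}\psi_j+gk_l.
\]
Apply \eqref{eq:reduced} to $h\in b^2(\HH)$ and integrate against $k_l$. This gives $\int_\HH hf_l=0$, so $Qf_l=0$. Next, split $\varphi_jk_l$ at $|z|=\lambda/2$. Using the boundedness of $Q$ on the outer part and \eqref{eq:RH} on the inner part, we find that the $L^2$ norm of $a_{lj}$ on $\{|z|>\lambda\}$ is $O(\lambda^{-n/2})$. Thus $\|a_{lj}\|_*$ and $\|f_l\|_*$ are finite.

For large $\rho$, replace each symbol $u$ by $u(\rho\,\cdot)$, and replace each function $f$ among $k_l,a_{lj},f_l$ by $\rho^nf(\rho\,\cdot)$. We keep the same notation. The relations above and the norms $\|\cdot\|_*$ are unchanged. The functions $k_l$ are bounded in every $C^s(\overline{U_{1/4}})$ and vanish on $\{t=0\}$ there. Say that a function is \emph{bounded in $W^s$} if, for some $\varepsilon$, its $W^{s,p}(U_\varepsilon)$ norm is bounded uniformly in $e$ and in large $\rho$.

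We prove by induction that $\varphi_j,\psi_j,g$ are bounded in $W^s$ for all $s$. This is clear for $s=0$. Assume it for some $s$. If $u$ is one of the symbols, then $|\nabla u|\le C/t$ and $|k_l|\le Ct$ on $U_\varepsilon$. So $uk_l$ is Lipschitz, vanishes on $\{t=0\}$, and satisfies $\Delta(uk_l)=2\dv(u\nabla k_l)$. By (E1), $uk_l$ is bounded in $W^{s+1}$. Lemma~\ref{lem:local}, applied to $\varphi_jk_l-a_{lj}$, then shows that $a_{lj}$ is bounded in $W^{s+1}$.

In terms of the unscaled functions $\varphi_j$ and $k_l$,
\[
 a_{lj}(z)=\int_\HH R(z,z'/\rho)\,\varphi_j(z')k_l(z')\,dz'\longrightarrow\delta_{lj}R(z,0)\qquad(\rho\to\infty),
\]
locally uniformly in $\HH$. Since $p>n$, the $a_{lj}$ are uniformly H\"older continuous on $U_\varepsilon$, so the convergence is uniform there. Recall that $R((e,0),0)\ne0$ and that $W^{s+1,p}$ is an algebra. After decreasing $\varepsilon$, the matrix $(a_{lj})$ therefore has an inverse that is bounded in $W^{s+1}$. Now
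\[
 \Delta f_l=2\dv\Bigl(\sum_j\psi_j\nabla a_{lj}+g\nabla k_l\Bigr),
\]
and the vector field is bounded in $W^s$; for $s=0$ we use $\psi_j\in L^\infty$. By Lemma~\ref{lem:local}, $f_l$ is bounded in $W^{s+1}$. Hence so is $\sum_ja_{lj}\psi_j=f_l-gk_l$, and so is each $\psi_j$.

Transposing \eqref{eq:reduced} with respect to the bilinear form $\int_\HH hk$ interchanges $\varphi_j$ and $\psi_j$. Thus each $\varphi_j$ is also bounded in $W^{s+1}$. By Lemma~\ref{lem:boundary}, $g$ is the Poisson integral of $-\sum_j\varphi_j^*\psi_j^*$, which is locally the trace of a function bounded in $W^{s+1}$. So $g$ is bounded in $W^{s+1}$, and the induction is complete. The case $s=m+3$ and the Sobolev embedding give \eqref{eq:symbol}.
\end{proof}

We next treat the integral equation that will arise at a fixed frequency $b\in\R^m\setminus\{0\}$. For $\xi,\theta\in\R^m\setminus\{0,b\}$, put
\begin{gather*}
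 \ell(\theta)=|\theta|+|\theta-b|,\qquad
 E_0(\xi,\theta)=\frac{|\xi|+|\theta|-|\xi-\theta|}{|\xi|+|\theta|+|\xi-\theta|},\\
 E(\xi,\theta)=E_0(\xi,\theta)\,E_0(\xi-b,\theta-b),\\
 M_b(\xi,\theta)=\frac1{\ell(\xi)+\ell(\theta)}\Bigl(E(\xi,\theta)+\frac{\ell(\theta)-|b|}{\ell(\xi)+|b|}\Bigr).
\end{gather*}
The triangle inequality gives
\begin{equation}\label{eq:E0}
 0\le E_0(\xi,\theta)\le\frac{\min\{|\xi|,|\theta|\}}{\max\{|\xi|,|\theta|\}},\qquad
 0\le\ell(\theta)-|b|\le2\min\{|\theta|,|\theta-b|\}.
\end{equation}

\begin{lemma}\label{lem:positive}
Let $G$ be integrable outside every neighborhood of $\{0,b\}$. Suppose that $|G(\theta)|\le C(|\theta|^{-m}+|\theta-b|^{-m})$ near these two points, and that
\begin{equation}\label{eq:annuli}
 \Bigl|\int_{\varepsilon<|\theta|<\varepsilon'}G\,d\theta\Bigr|\le C,\qquad0<\varepsilon<\varepsilon'\le|b|/2.
\end{equation}
If $\int M_b(\xi,\theta)G(\theta)\,d\theta=0$ for almost every $\xi$, then $G=0$ almost everywhere.
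\end{lemma}

\begin{proof}
Constants in this proof may depend on $b$. Put $\gamma=(\ell-|b|)/(\ell+|b|)$. By \eqref{eq:E0}, $\gamma G$ is integrable.

\emph{Step 1: $\int\gamma G=0$.} Let $\xi\to0$ in the equation. The contribution of the second term of $M_b$ tends to $(2|b|)^{-1}\int\gamma G$. For $|\theta|<|b|/2$, we have
\[
 \frac{E(\xi,\theta)}{\ell(\xi)+\ell(\theta)}=\frac{E_0(\xi,\theta)}{2|b|}+O(\min\{|\xi|,|\theta|\}).
\]
For the remaining $\theta$, we have $E(\xi,\theta)\le C|\xi|\min\{1,|\theta-b|\}$. Therefore
\begin{equation}\label{eq:step1}
 \int\gamma G=-\int_{|\theta|<|b|/2}E_0(\xi,\theta)G(\theta)\,d\theta+o(1).
\end{equation}
Integrate this against $|\xi|^{-m}d\xi$ over $A_L=\{e^{-2L}<|\xi|<e^{-L}\}$, whose total mass is a constant times $L$. By homogeneity and rotation invariance, $c_0=\int_{\R^m}E_0(\xi,\theta)|\xi|^{-m}d\xi$ is independent of $\theta$. By \eqref{eq:E0},
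\[
 \Bigl|\int_{A_L}E_0(\xi,\theta)\frac{d\xi}{|\xi|^m}-c_0\mathbf 1_{A_L}(\theta)\Bigr|
 \le C\bigl(e^{-|L+\log|\theta||}+e^{-|2L+\log|\theta||}\bigr).
\]
Together with \eqref{eq:annuli}, this shows that the right side of \eqref{eq:step1} contributes $O(1)+o(L)$. Dividing by $L$ gives $\int\gamma G=0$.

\emph{Step 2: localization.} Subtracting $(\ell(\xi)+|b|)^{-1}\int\gamma G=0$ from the equation puts it in the symmetric form
\begin{equation}\label{eq:symmetric}
 \int\frac{K(\xi,\theta)}{\ell(\xi)+\ell(\theta)}G(\theta)\,d\theta=0,\qquad K(\xi,\theta)=E(\xi,\theta)-\gamma(\xi)\gamma(\theta).
\end{equation}
Put $\tau(\theta)=\log^+(1/\dist(\theta,\{0,b\}))$. The integral of $|G|$ over $\{i\le\tau<i+1\}$ is bounded uniformly in $i\ge0$. By \eqref{eq:E0},
\[
 \gamma\le Ce^{-\tau},\qquad|K(\xi,\theta)|\le Ce^{-|\tau(\xi)-\tau(\theta)|}.
\]
Let $\chi=\chi_L=\min\{1,(2-\tau/L)_+\}$, so that $\chi G\in L^1$. Multiply \eqref{eq:symmetric} by $\chi(\xi)^2\ell(\xi)\overline{G(\xi)}$, integrate, and add the complex conjugate. The double integrals converge absolutely. As in the IMS localization formula, write
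\[
 \frac{\chi(\xi)^2\ell(\xi)+\chi(\theta)^2\ell(\theta)}{\ell(\xi)+\ell(\theta)}=\chi(\xi)\chi(\theta)+J(\xi,\theta),
\]
where
\[
 J(\xi,\theta)=(\chi(\xi)-\chi(\theta))\,\frac{\chi(\xi)\ell(\xi)-\chi(\theta)\ell(\theta)}{\ell(\xi)+\ell(\theta)}.
\]
Then $|J|\le|\chi(\xi)-\chi(\theta)|\bigl(|\chi(\xi)-\chi(\theta)|+\gamma(\xi)+\gamma(\theta)\bigr)$. The contribution of $J$ is therefore at most
\[
 C\sum_{\min\{i,j\}\le2L}e^{-|i-j|}\,\frac{1+|i-j|}{L}\Bigl(\frac{1+|i-j|}{L}+e^{-i}+e^{-j}\Bigr)=O(1/L).
\]
Since $\int\gamma\chi_LG\to0$ by Step 1, we obtain
\begin{equation}\label{eq:Ezero}
 I_L:=\iint E(\xi,\theta)\,(\chi_LG)(\theta)\,\overline{(\chi_LG)(\xi)}\,d\theta\,d\xi\longrightarrow0.
\end{equation}

\emph{Step 3: positivity.} Put $\Lambda(\theta)=(\theta,|\theta|)\in\R^n$. Then
\[
 E_0(\xi,\theta)=\frac{2\Lambda(\xi)\cdot\Lambda(\theta)}{(|\xi|+|\theta|+|\xi-\theta|)^2}
 =2\Lambda(\xi)\cdot\Lambda(\theta)\int_0^\infty s\,e^{-s(|\xi|+|\theta|+|\xi-\theta|)}\,ds.
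\]
Use this for both factors of $E$, together with $e^{-(s+t)|\xi-\theta|}=\int P_{s+t}(x)e^{ix\cdot(\theta-\xi)}dx$. Fubini's theorem gives
\[
 I_L=4\int_0^\infty\!\!\int_0^\infty\!\!\int_{\R^m}st\,P_{s+t}(x)\,|Z_L(x,s,t)|^2\,dx\,ds\,dt,
\]
where
\[
 Z_L(x,s,t)=\int\chi_L(\theta)G(\theta)\,\Lambda(\theta)\otimes\Lambda(\theta-b)\,e^{ix\cdot\theta-s|\theta|-t|\theta-b|}\,d\theta.
\]
By dominated convergence, $Z_L$ tends pointwise to the continuous function $Z$ defined by the same integral without $\chi_L$. Fatou's lemma and \eqref{eq:Ezero} give $Z=0$. The last entry of $Z(\cdot,1,1)$ is the Fourier transform of $|\theta||\theta-b|e^{-\ell(\theta)}G(\theta)$. Hence $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero} for the half-space]
Suppose that $D=0$. Write
\[
 \Phi=\sum_{j=1}^r\varphi_j\otimes\psi_j+\varphi_0\otimes1+1\otimes\psi_0
\]
with new factors and with $r$ as small as possible. Then \eqref{eq:reduced} holds with $g=\varphi_0+\psi_0$. If $r=0$, Lemma~\ref{lem:boundary} gives $g=0$, so $\Phi$ is trivial. Suppose that $r\ge1$. By minimality, Lemma~\ref{lem:infinity} applies.

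We identify harmonic functions with their boundary values, and normalize the Fourier transform by $u(x)=\int\hat u(\theta)e^{ix\cdot\theta}d\theta$. Fix $\eta\in C_c^\infty(\R^m)$ equal to $1$ near the origin. Let $u$ be one of $\varphi_j,\psi_j,g,1$, and put $u^L=\eta(\cdot/L)u$. A smooth dyadic partition of unity splits $u$ into a bounded function of compact support and pieces $u_i$ supported where $|x|\asymp2^i$. By \eqref{eq:symbol}, uniformly in $L$,
\[
 |\partial^\alpha\widehat{u_i^L}(\theta)|\le C2^{i(m+|\alpha|)}(1+2^i|\theta|)^{-m-2},\qquad|\alpha|\le1.
\]
Summation shows that $\hat u$ is of class $C^1$ off the origin and that $\widehat{u^L}\to\hat u$ there. It also shows that all $\widehat{u^L}$ with $L$ large have a common majorant, which equals $C|\theta|^{-m}$ for $|\theta|\le1$ and is bounded and square integrable for $|\theta|\ge1$.

The pairing of $\hat u$ with $\eta(\cdot/\varepsilon)$ is at most $C\|u\|_\infty$ for every $\varepsilon>0$. Taking differences and using the majorant, we see that the integrals of $\hat u$ over the annuli $\{\varepsilon<|\theta|<\varepsilon'\}$ are bounded. Hence, for each $b\ne0$, the function
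\[
 G_b(\theta)=\sum_{j=1}^r\hat\varphi_j(b-\theta)\hat\psi_j(\theta),\qquad\theta\ne0,b,
\]
satisfies the size conditions of Lemma~\ref{lem:positive}. It also satisfies \eqref{eq:annuli}, because $G_b(\theta)=\sum_j\hat\varphi_j(b)\hat\psi_j(\theta)+O(|\theta|^{1-m})$ near $0$.

The operators $D^L=\sum_jT_{\varphi_j^L}T_{\psi_j^L}+T_{g^L}T_{1^L}$ converge strongly to $D=0$. Put
\[
 G_b^L(\theta)=\sum_{j=1}^r\widehat{\varphi_j^L}(b-\theta)\widehat{\psi_j^L}(\theta)+\widehat{g^L}(b-\theta)\widehat{1^L}(\theta).
\]
Then $G_b^L\to G_b$ off $\{0,b\}$. Moreover, $\int G_b^L\,d\theta=0$, since this integral is the Fourier transform at $b$ of $\eta(\cdot/L)^2(\sum_j\varphi_j^*\psi_j^*+g^*)$, which vanishes by Lemma~\ref{lem:boundary}.

For $f\in L^2(\HH)$, the boundary Fourier transform of $Qf$ is $2|\zeta|\int_0^\infty e^{-t|\zeta|}\hat f(\zeta,t)\,dt$. Let $h,k$ be Poisson integrals with $\hat h,\hat k\in C_c^\infty(\R^m\setminus\{0\})$. Then
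\[
 \widehat{T_{u^L}h}(\zeta)=\int\frac{2|\zeta|\,\widehat{u^L}(\theta)\,\hat h(\zeta-\theta)}{|\zeta|+|\theta|+|\zeta-\theta|}\,d\theta.
\]
Substituting $\zeta=\theta-\xi$ and using Plancherel's theorem, we find
\[
 \int_\HH(D^Lh)k=(2\pi)^m\iiint\hat h(-\xi)\hat k(\xi-b)\,G_b^L(\theta)\,\frac{2\varrho}{(A+\varrho)(B+\varrho)}\,d\theta\,d\xi\,db,
\]
where $A=|\xi|+|\theta|$, $B=|\xi-b|+|\theta-b|$ and $\varrho=|\xi-\theta|$. Since $A+B=\ell(\xi)+\ell(\theta)$,
\[
 \frac{2\varrho}{(A+\varrho)(B+\varrho)}=\frac{1-E(\xi,\theta)}{\ell(\xi)+\ell(\theta)}=\frac1{\ell(\xi)+|b|}-M_b(\xi,\theta).
\]
The first term on the right contributes nothing, because $\int G_b^L=0$.

Choose $h,k$ so that $b\ne0$ on the support of $\hat h(-\xi)\hat k(\xi-b)$. On this support, \eqref{eq:E0} gives $|M_b(\xi,\theta)|\le C\min\{1,|\theta|,|\theta-b|\}$. We may therefore let $L\to\infty$ by dominated convergence. Varying $h$ and $k$, we obtain
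\[
 \int M_b(\xi,\theta)G_b(\theta)\,d\theta=0\quad\text{for almost every }(\xi,b).
\]
By Lemma~\ref{lem:positive} and continuity, $\sum_j\hat\varphi_j(\theta')\hat\psi_j(\theta)=0$ for all $\theta,\theta'\ne0$.

A bounded function whose Fourier transform is supported at the origin is constant. The functions $\hat\varphi_j$ are thus linearly independent on $\R^m\setminus\{0\}$. So every $\hat\psi_j$ vanishes there, and every $\psi_j$ is constant. This contradicts the minimality of $r$.
\end{proof}

\subsection{Boundary limits}

Now let $\Omega$ be a bounded domain with $C^\infty$ boundary, and let $a_\nu\in\Omega$ satisfy $\delta_\nu=\delta(a_\nu)\to0$. Choose a boundary point $\zeta_\nu$ nearest to $a_\nu$ and an orthogonal matrix $O_\nu$ such that
\[
 L_\nu(z)=\zeta_\nu+\delta_\nu O_\nu z
\]
maps $o$ to $a_\nu$. Put $\Omega_\nu=L_\nu^{-1}(\Omega)$. The signed distance to $\partial\Omega_\nu$ converges to the coordinate $t$, locally uniformly on $\R^n$.

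Along a subsequence, $\varphi_j\circ L_\nu\to u_j$ and $\psi_j\circ L_\nu\to v_j$ with all derivatives, locally uniformly on $\HH$. Here $u_j,v_j\in h^\infty(\HH)$. We call any tensor $\Psi=\sum_ju_j\otimes v_j$ obtained in this way a \emph{boundary limit} of $\Phi$.

\begin{lemma}\label{lem:limits}
$D$ is compact if and only if every boundary limit of $\Phi$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $D$ is compact. Define isometries $V_\nu:L^2(\Omega)\to L^2(\R^n)$ by $V_\nu f=\delta_\nu^{n/2}\mathbf 1_{\Omega_\nu}(f\circ L_\nu)$. Then $Q_\nu=V_\nu QV_\nu^*$ is the projection of $L^2(\R^n)$ onto $b^2(\Omega_\nu)$. We claim that $Q_\nu$ converges strongly to the projection $Q_\HH$ onto $b^2(\HH)$.

The kernels \eqref{eq:RH} span a dense subspace of $b^2(\HH)$. Each of them extends to a function $f$ that is harmonic off one point of the lower half-space and square integrable away from that point. For large $\nu$ we have $\mathbf 1_{\Omega_\nu}f\in b^2(\Omega_\nu)$, and $\mathbf 1_{\Omega_\nu}f\to\mathbf 1_\HH f$ in $L^2$. The orthogonal complement of $b^2(\HH)$ is the closed span of $\Delta C_c^\infty(\HH)$ and of the functions with compact support in the open lower half-space. Each of these is annihilated by $Q_\nu$ for large $\nu$. This proves the claim.

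The rescaled symbols, extended by zero, converge boundedly almost everywhere. Hence $V_\nu DQV_\nu^*\to D_\Psi Q_\HH$ strongly. On the other hand, $V_\nu^*f\to0$ weakly for each $f$, so compactness gives $D_\Psi=0$. By Theorem~\ref{thm:zero}, $\Psi$ is trivial.

Conversely, suppose that all boundary limits are trivial. We use the estimate of Kang and Koo \cite{KK},
\[
 |R(x,y)|\le C(\delta(x)+\delta(y)+|x-y|)^{-n}.
\]
Put $d(x,y)=(\delta(x)+\delta(y)+|x-y|)/\min\{\delta(x),\delta(y)\}$. For $0<s<1$ and $\lambda\ge\delta(x)$, the integral of $\delta^{-s}$ over $\Omega\cap B(x,\lambda)$ is at most $C\lambda^{n-s}$. Dyadic summation with $s=1/2$ and $s=3/4$ gives
\begin{equation}\label{eq:schur}
 \int_\Omega|R(x,y)|\,d(x,y)^{1/4}\delta(y)^{-1/2}\,dy\le C\delta(x)^{-1/2}.
\end{equation}
For $a\in\Omega$, the tensor $\Phi^a(x,y)=\Phi(x,y)-\Phi(x,a)+\Phi(y,a)$ differs from $\Phi$ by a trivial tensor, so it also represents $D$. Consequently,
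\[
 |Dh(a)|\le\int_\Omega\mathcal A(a,y)|h(y)|\,dy,\qquad
 \mathcal A(a,y)=\int_\Omega|R(a,x)R(x,y)\Phi^a(x,y)|\,dx.
\]

Fix $L$. We claim that
\[
 \epsilon_L(a)=\sup\{|\Phi^a(x,y)|:d(a,x)\le L,\ d(x,y)\le L\}\longrightarrow0\qquad(\delta(a)\to0).
\]
Indeed, rescale about any sequence $a_\nu$ tending to the boundary. The points $x,y$ in question stay in a fixed compact subset of $\HH$. Along a subsequence, the rescaled tensors $\Phi^{a_\nu}$ converge locally uniformly to $\Psi(z,z')-\Psi(z,o)+\Psi(z',o)$. This is zero because $\Psi$ is trivial.

Using \eqref{eq:schur} twice, we obtain
\begin{align*}
 \int_\Omega\mathcal A(a,y)\delta(y)^{-1/2}\,dy&\le C\bigl(\epsilon_L(a)+L^{-1/4}\bigr)\delta(a)^{-1/2},\\
 \int_\Omega\mathcal A(a,y)\delta(a)^{-1/2}\,da&\le C\delta(y)^{-1/2}.
\end{align*}
By Schur's test, $\|\mathbf 1_{\{\delta<\varepsilon\}}D\|\to0$ as $\varepsilon\to0$. Each operator $\mathbf 1_{\{\delta\ge\varepsilon\}}D$ is compact by a normal families argument. Hence $D$ is compact.
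\end{proof}

The next lemma is a several-variable version of \cite[Lemma~3.4]{CH}.

\begin{lemma}\label{lem:wronskian}
Let $\Psi=\sum_{j=1}^Nu_j\otimes v_j$ be a tensor on $\HH$. If
$\sum_j\nabla^iu_j(z)\otimes\nabla v_j(z)=0$ for all $z\in\HH$ and $1\le i\le N$, then $\nabla_z\nabla_{z'}\Psi(z,z')=0$ on $\HH\times\HH$.
\end{lemma}

\begin{proof}
Put $u=(u_j)$ and $v=(v_j)$. Let $X_i(z)\subset\C^N$ be the span of the vectors $\partial^\alpha u(z)$ with $1\le|\alpha|\le i$. Choose a ball $U$ on which $X_1,\dots,X_{N+1}$ have constant dimensions. If $X_1=0$, then $u$ is constant and we are done. Otherwise $X_i=X_{i+1}$ on $U$ for some $i\le N$. The derivatives of a local frame of $X_i$ then lie in $X_i$, so $X_i(z)$ is independent of $z\in U$. This space contains the first derivatives of $u$ at every point of $U$. By hypothesis, it is annihilated by the first derivatives of $v$ at every point of $U$. Thus $\nabla_z\nabla_{z'}\Psi=0$ on $U\times U$, and hence everywhere by real analyticity.
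\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Suppose that $D$ is compact. If one of the limits in (ii) or (iii) fails along a sequence $a_\nu$, rescale about this sequence. Note that $L_\nu$ maps $B(o,1/2)$ onto $B(a_\nu,\delta_\nu/2)$. We obtain a boundary limit $\Psi$ for which either $\Psi(o,o)\neq0$ or $\nabla_z\nabla_{z'}\Psi\not\equiv0$. This contradicts Lemma~\ref{lem:limits}.

Conversely, assume (ii) or (iii), and let $\Psi$ be a boundary limit. For fixed $z\in\HH$ we have $\delta(L_\nu z)/\delta_\nu\to t>0$, so $\Psi(z,z)=0$. Under (ii), the function $\Psi(z,z')-\Psi(z,o)-\Psi(o,z')+\Psi(o,o)$ vanishes for $z,z'\in B(o,1/2)$, and hence everywhere. Under (iii), Lemma~\ref{lem:wronskian} applies. In both cases $\Psi(z,z')=\phi(z)+\phi_1(z')$ with $\phi,\phi_1\in h^\infty(\HH)$. Since $\Psi(z,z)=0$, the tensor $\Psi$ is trivial. Lemma~\ref{lem:limits} shows that $D$ is compact.
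\end{proof}

\section{Consequences and examples}

\begin{corollary}\label{cor:BH}
Let $\Omega=\B$ or $\HH$ in $\R^n$, $n\ge2$, and let $u,v,w\in h^\infty(\Omega)$.
\begin{enumerate}
\item[(i)] $T_uT_v=T_vT_u$ if and only if $1,u,v$ are linearly dependent.
\item[(ii)] $T_uT_v=T_w$ if and only if $u$ or $v$ is constant and $w=uv$. In particular, $T_uT_v=0$ if and only if $u=0$ or $v=0$.
\item[(iii)] $T_u$ is normal if and only if $u(\Omega)$ lies in a straight line.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are clearly sufficient. If $T_u$ and $T_v$ commute, Theorem~\ref{thm:zero} gives $\nabla u(x)\otimes\nabla v(y)=\nabla v(x)\otimes\nabla u(y)$. Unless $u$ is constant, we can fix $y$ with $\nabla u(y)\ne0$ and conclude that $\nabla v=c\nabla u$. For (ii), triviality of $u\otimes v-w\otimes1$ gives $\nabla u(x)\otimes\nabla v(y)=0$ and $uv=w$. For (iii), apply (i) to the real and imaginary parts of $u$.
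\end{proof}

\begin{remark}
On the ball, a single number detects commutativity. Proposition~\ref{prop:energy}, applied to $u\otimes v-v\otimes u$, gives
\[
 \langle[T_u,T_v]\bar v,u\rangle-\langle[T_u,T_v]\bar u,v\rangle\le0,
\]
with equality only when $1,u,v$ are linearly dependent. The same proposition handles semicommutators, although the symbols $\varphi_j\psi_j$ need not be harmonic. For $S=\sum_j(T_{\varphi_j\psi_j}-T_{\varphi_j}T_{\psi_j})$ it reads
\[
 \sum_i\langle S\overline{\psi_i},\varphi_i\rangle=\int_0^1t^{n-1}\mathcal E(\Phi_t)\,dt.
\]
So $S=0$ if and only if $\nabla_x\nabla_y\Phi=0$. In particular, $T_uT_v=T_{uv}$ only when $u$ or $v$ is constant.
\end{remark}

\begin{corollary}\label{cor:compact}
Let $\Omega\subset\R^n$ be a bounded domain with $C^\infty$ boundary, and let $u,v\in h^\infty(\Omega)$. All limits below are taken as $\delta\to0$.
\begin{enumerate}
\item[(i)] $T_uT_v$ is compact if and only if $uv\to0$.
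\item[(ii)] $[T_u,T_v]$ is compact if and only if
\[
 \delta^{i+1}\bigl(\nabla^iu\otimes\nabla v-\nabla^iv\otimes\nabla u\bigr)\to0,\qquad i=1,2.
\]
\item[(iii)] If $u,v$ are real-valued, then $[T_u,T_v]$ is compact if and only if $\delta^2\,\nabla u\wedge\nabla v\to0$. Hence, for complex $u$, the operator $T_u$ is essentially normal if and only if $\delta^2\,\nabla u\wedge\nabla\bar u\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (ii), and the necessity in (i) and (iii), are cases of Theorem~\ref{thm:compact}. For sufficiency we use Lemma~\ref{lem:limits}. Let $u_\infty,v_\infty$ be simultaneous limits of the rescaled symbols. In (i), $u_\infty v_\infty=0$, so one factor vanishes identically. In (iii), $\nabla u_\infty\wedge\nabla v_\infty=0$. Near a point where $\nabla u_\infty\ne0$, we can write $v_\infty=f(u_\infty)$ with $f$ smooth. Then $0=\Delta v_\infty=f''(u_\infty)|\nabla u_\infty|^2$, so $f$ is affine. Thus $1,u_\infty,v_\infty$ are linearly dependent. In both cases the limit tensor is trivial.
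\end{proof}

\begin{remark}\label{rem:sharp}
The example of \cite[Remark~3.6]{CH} carries over to every dimension. Let $N$ be even, and put $q(z)=(1-z)^{\mathrm i}$ and
\[
 \varphi_j=\frac{(-1)^j\binom{N-1}{j}}{(N-j)(j+1)}\,q^{N-j},\qquad\psi_j=q^{j+1},\qquad0\le j<N.
\]
With $z=x_1+\mathrm ix_2$, these are bounded harmonic functions on $\B\subset\R^n$. As computed there, $\sum_j\varphi_j\psi_j=0$ and
\[
 \sum_j\varphi_j'(z)\psi_j'(w)=q'(z)q'(w)\bigl(q(z)-q(w)\bigr)^{N-1}.
\]
The expressions of order $i<N$ in Theorem~\ref{thm:compact}(iii) therefore vanish identically. The expression of order $N$ has norm comparable to $(\delta|q'|)^{N+1}$, and $\delta|q'|=1$ along the positive $x_1$-axis. So the sum is not compact. The case $N=2$ shows that the second-order condition in Corollary~\ref{cor:compact}(ii) cannot be dropped for complex symbols.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

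\bibitem{AhC} P. Ahern and \v{Z}. \v{C}u\v{c}kovi\'c, \emph{A theorem of Brown--Halmos type for Bergman space Toeplitz operators}, J. Funct. Anal. 187 (2001), 200--210.

\bibitem{ABR} S. Axler, P. Bourdon, and W. Ramey, \emph{Harmonic Function Theory}, 2nd ed., Springer, 2001.

\bibitem{AxC} S. Axler and \v{Z}. \v{C}u\v{c}kovi\'c, \emph{Commuting Toeplitz operators with harmonic symbols}, Integral Equations Operator Theory 14 (1991), 1--12.

\bibitem{BH} A. Brown and P. R. Halmos, \emph{Algebraic properties of Toeplitz operators}, J. Reine Angew. Math. 213 (1963/64), 89--102.

\bibitem{CKL} B. R. Choe, H. Koo, and Y. J. Lee, \emph{Sums of Toeplitz products with harmonic symbols}, Rev. Mat. Iberoam. 24 (2008), 43--70.

\bibitem{CKNa} B. R. Choe, H. Koo, and K. Na, \emph{Finite rank products of Toeplitz operators on the harmonic Bergman space}, Rocky Mountain J. Math. 41 (2011).

\bibitem{CKNam} B. R. Choe, H. Koo, and K. Nam, \emph{Finite rank product theorems for Toeplitz operators on the half-space}, J. Math. Soc. Japan 61 (2009), 885--919.

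\bibitem{CL} B. R. Choe and Y. J. Lee, \emph{Commuting Toeplitz operators on the harmonic Bergman space}, Michigan Math. J. 46 (1999), 163--174.

\bibitem{CLN} B. R. Choe, Y. J. Lee, and K. Na, \emph{Toeplitz operators on harmonic Bergman spaces}, Nagoya Math. J. 174 (2004), 165--186.

\bibitem{CN} B. R. Choe and K. Nam, \emph{Berezin transform and Toeplitz operators on harmonic Bergman spaces}, J. Funct. Anal. 257 (2009), 3135--3166.

\bibitem{CH} P. Cui and Z. Huang, \emph{Finite rank and compactness of finite sums of Toeplitz products on the harmonic Bergman space}, arXiv:2611.32007.

\bibitem{CHLZ} P. Cui, Z. Huang, Y. Lu, and C. Zu, \emph{Finite-rank and compact Toeplitz commutators on the harmonic Bergman space}, arXiv:2611.08988.

\bibitem{DKSS} P. Duren, D. Khavinson, H. S. Shapiro, and C. Sundberg, \emph{Invariant subspaces in Bergman spaces and the biharmonic equation}, Michigan Math. J. 41 (1994), 247--259.

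\bibitem{GGS} F. Gazzola, H.-C. Grunau, and G. Sweers, \emph{Polyharmonic Boundary Value Problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem{KK} H. Kang and H. Koo, \emph{Estimates of the harmonic Bergman kernel on smooth domains}, J. Funct. Anal. 185 (2001), 220--239.

\bibitem{TWZ} X. Tian, J. Wang, and X. Zhao, \emph{Commuting analytic and co-analytic Toeplitz operators on the harmonic Bergman space}, arXiv:2609.14635.

\bibitem{Wolpert} S. A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. 85 (1986), 119--145.

\end{thebibliography}
\end{document}
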